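\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hol}{\mathfrak h}
\begin{document}
\begin{center}{\bf Nonlocal dual brackets of the closed string\\ and the holonomy of the background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The closed string in a gravitational field and a $B$-field is studied as a
bi-Hamiltonian system. A Poisson bracket is called dual if it exchanges the
flows of the two string constraints. Away from the constraint surface an
explicit weakly nonlocal dual bracket is constructed for every background. It
is compatible with the canonical bracket and is obtained from second class
constraints. On the constraint surface the analytic Lorentzian backgrounds
with a regular dual bracket, of any differential order, are classified. Such a
bracket exists if and only if one of the two connections with torsion has a
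parallel symmetric tensor not proportional to the metric, or the background
is flat three-dimensional space with constant torsion. Constant curvature,
time-dependent metrics and a chaotic static background are treated as
examples. The last one shows that a dual bracket does not imply integrability.
\end{abstract}

\noindent{\bf 1. Introduction.}

In Magri's approach to integrability \cite{Magri} one equation is written in
Hamiltonian form with respect to two Poisson brackets (PB). Gershun
\cite{G1} applied this idea to the closed string. He looked for a second,
dual, PB in which the world-sheet momentum generates the time evolution. He
proposed its existence as an integrability condition on the background, and
conjectured that dual brackets come from second class constraints.

A background is a simply connected real analytic manifold $M$ of dimension
$D\ge2$ with an analytic Lorentzian metric $g=\la\,,\ra$ and an analytic closed
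3-form $H$, the field strength of the $B$-field. We identify vectors with
covectors and put $\la H(X,Y),Z\ra=H(X,Y,Z)$. The Levi-Civita connection is
$\nabla$, and
\[\nabla^{\pm}_X=\nabla_X\pm\tfrac12H(X,\cdot).\]
The phase space fields are $z=(x(\sigma),p(\sigma))$, where $p$ is the
velocity. The variation of a functional is written as
$\delta F=\int(\la a_F,\delta x\ra+\la\xi_F,\nabla_\delta p\ra)d\sigma$. The
canonical PB is
\begin{equation}\label{can}
\{F,G\}_1=\int\big(\la a_F,\xi_G\ra-\la a_G,\xi_F\ra-H(x',\xi_F,\xi_G)\big)d\sigma .
\end{equation}
The constraints are $h_1=\frac12(\la p,p\ra+\la x',x'\ra)$ and
$h_2=\la p,x'\ra$, or
\[T_\pm=\tfrac12(h_1\pm h_2)=\tfrac14\la v_\pm,v_\pm\ra,\qquad v_\pm=p\pm x'.\]
For a density $U$ we write $U[f]=\int fU\,d\sigma$. A state is a value of
$(x,p,x')$. It lies on the constraint surface if $T_+=T_-=0$.

\medskip\noindent{\bf Definition 1.}
Let ${\cal O}$ be a connected open set of states. Let ${\cal A}$ be the algebra
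of polynomials in $p',x'',p'',\dots$ with coefficients analytic on ${\cal O}$.
A weakly nonlocal PB, regular on ${\cal O}$, is a skew bracket
\begin{equation}\label{wnl}
\{z^i(\sigma),z^j(\sigma')\}_2=\sum_{m=0}^{n}B^{ij}_m(\sigma)\delta^{(m)}(\sigma-\sigma')
-\eta^{\alpha\beta}S^i_\alpha(\sigma)\nu(\sigma-\sigma')S^j_\beta(\sigma')
\end{equation}
that satisfies the Jacobi identity. Here $\nu=\frac12{\rm sgn}$ and
$B^{ij}_m,S^i_\alpha\in{\cal A}$. The vector fields $S_\alpha$ are finite in
number and linearly independent over $\mathbb R$, and $\eta$ is a constant
nondegenerate symmetric matrix. The fields are defined on an interval and have
their states in ${\cal O}$. The functionals have compact support.

\medskip\noindent{\bf Definition 2.}
The PB (\ref{wnl}) is dual if for all $F$ and all test functions $f$
\begin{equation}\label{dual}
\{F,T_\pm[f]\}_2=\pm\{F,T_\pm[f]\}_1 .
\end{equation}

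Thus $h_1[f]$ and $h_2[f]$ exchange their flows. For $f=1$ this contains the
bi-Hamiltonity condition of \cite{G1}. Allowing any $f$ imposes that condition
for any lapse and shift on the world-sheet. The bracket found in \cite{G1} for
constant backgrounds has this property.

The class (\ref{wnl}) is that of Maltsev and Novikov \cite{MN}. It extends the
hydrodynamic brackets of Dubrovin and Novikov \cite{DN} and of Mokhov and
Ferapontov \cite{MF}. In \cite{G1} a dual PB was obtained, and related to a
Dirac bracket, for constant backgrounds. For curved ones the Jacobi identity
was reduced to equations whose proposed solutions are matrix valued. For a
family of time-dependent metrics only constant solutions were found. The later
papers \cite{G2} pass to equations of hydrodynamic type. Second Hamiltonian
structures are also known for particular integrable models, such as the
two-component sigma models reviewed in \cite{Mokhov} and the strings on
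$\mathbb R\times S^2$ and $AdS_5\times S^5$ \cite{Mikhailov}. Dirac brackets
for the Virasoro constraints were used in \cite{Mikhailov,DV}. That parallel
tensors give chiral currents is well known \cite{HP}. We combine these last
two ideas, and we prove a converse.

The paper is arranged as follows. In the second section a dual PB is built from
second class constraints for an arbitrary background, near any state off the
constraint surface. The third section contains the main result,
Proposition 3, which gives all backgrounds with a dual PB regular on the
constraint surface. In the fourth section the two examples of \cite{G1} are
revisited, and a non-integrable background with a dual PB is given.

\bigskip\noindent{\bf 2. Dual brackets in arbitrary background fields.}

Put $\partial_\pm=\partial_\tau\pm\partial_\sigma$. A lower index $\pm$ on a
connection means the derivative along $\partial_\pm$. The Hamiltonian $h_1[1]$
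gives $\partial_\pm x=v_\pm$ and the equation of motion, in two equivalent
forms,
\begin{equation}\label{eom}
\nabla^+_-v_+=0,\qquad \nabla^-_+v_-=0 .
\end{equation}
The reflection $\sigma\to-\sigma$, $H\to-H$, $\{,\}_2\to-\{,\}_2$ exchanges
the two chiralities. Each statement below therefore has a mirror image.

Call a function $U(x,v)$ on an open subset of $TM$ $\nabla^\pm$-invariant if it
is constant under $\nabla^\pm$-parallel transport. Let $U_v$ be its gradient in
$v$. We have
$\nabla^\pm_\delta v_\pm=\nabla_\delta p\pm\nabla_\sigma\delta x\pm\frac12H(\delta x,v_\pm)$.
Hence the functional $\int fU(x,v_\pm)d\sigma$ has
\begin{equation}\label{grad}
\xi=fU_v,\qquad a=\mp\nabla_\sigma\xi\pm\tfrac12H(v_\pm,\xi).
\end{equation}
For a $\nabla^+$-invariant $U$, substitution in (\ref{can}) gives
\begin{equation}\label{J}
\{F,U(\sigma)\}_1=\la U_v,JF\ra,\qquad JF=a_F-\nabla_\sigma\xi_F+\tfrac12H(v_-,\xi_F).
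\end{equation}
If $F$ is itself of the type (\ref{grad}), then
\begin{equation}\label{JF}
JF=-2\nabla^+_\sigma\xi+H(v_+,\xi)\ \ \mbox{(upper sign)},\qquad JF=0\ \ \mbox{(lower sign)}.
\end{equation}
In the rest of this section $v=v_+$.

\medskip\noindent{\bf Proposition 1.}
{\it Let $u_\alpha(x,v)$ be analytic $\nabla^+$-invariant functions with
gradients $e_\alpha=(u_\alpha)_v$. Suppose that, for a constant nondegenerate
matrix $\eta$,
\begin{equation}\label{free}
\begin{gathered}
\la e_\alpha,e_\beta\ra=\eta_{\alpha\beta},\qquad
\la e_\alpha,\nabla^+_\sigma e_\beta\ra=0,\\
H(v,e_\alpha,e_\beta)=0,\qquad
\la v,v\ra=\eta^{\alpha\beta}u_\alpha u_\beta .
\end{gathered}
\end{equation}
Then
\begin{equation}\label{main}
\{F,G\}_2=-\{F,G\}_1-\eta^{\alpha\beta}\iint\la e_\alpha,JF\ra(\sigma)\,
\nu(\sigma-\sigma')\,\la e_\beta,JG\ra(\sigma')\,d\sigma d\sigma'
\end{equation}
is a dual PB, regular wherever the $u_\alpha$ are defined, and compatible with
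$\{,\}_1$. It equals $\{,\}_1-2\{,\}_D$, where $\{,\}_D$ is the Dirac bracket of
the second class constraints that fix the $u_\alpha$.}

\medskip\noindent{\it Proof.}
By (\ref{J})--(\ref{free}),
\begin{equation}\label{heis}
\{u_\beta[f],u_\alpha(\sigma)\}_1=-2\eta_{\alpha\beta}f'(\sigma),\qquad
\{T_-[f],u_\alpha(\sigma)\}_1=0 .
\end{equation}
So the matrix of the constraints is $2\eta_{\alpha\beta}\delta'(\sigma-\sigma')$,
with inverse $\frac12\eta^{\alpha\beta}\nu(\sigma-\sigma')$. Write
$I=(\alpha,\sigma)$, $K=(\beta,\sigma')$ and $j_IF=\{F,u_\alpha(\sigma)\}_1$, and put
\[\Pi(F,G)=c^{IK}j_IF\,j_KG,\qquad c^{IK}=-\tfrac12\eta^{\alpha\beta}\nu(\sigma-\sigma'),\]
with integration over repeated indices. Then $\{,\}_D=\{,\}_1-\Pi$, and
(\ref{main}) is $2\Pi-\{,\}_1$.

The kernel $c$ is skew and does not depend on the fields. The derivations $j_I$
commute, because the brackets (\ref{heis}) do not depend on the fields. In the
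cyclic sum of $\Pi(\Pi(F,G),E)$ the terms with two derivatives of $F$ are
\[c^{IK}c^{LN}\,([j_L,j_I]F)\,j_KG\,j_NE=0,\]
and likewise for $G$ and $E$. So $\Pi$ satisfies the Jacobi identity. Each $j_I$
is also a derivation of $\{,\}_1$. Hence the term $c^{IK}\{j_IF,G\}_1j_KE$ of
$\Pi(\{F,G\}_1,E)$ cancels the corresponding term of $\{\Pi(E,F),G\}_1$, and
the other terms of the mixed cyclic sum cancel in the same way. Every linear
combination of $\Pi$ and $\{,\}_1$ is therefore a PB.

From (\ref{heis}) we get $\Pi(F,u_\alpha[f])=\{F,u_\alpha[f]\}_1$ and
$\Pi(F,T_-[f])=0$. By the last relation in (\ref{free}), the differential of
$T_+[f]$ at a given point is that of $u_\alpha[f^\alpha]$, with
$f^\alpha=\frac12f\eta^{\alpha\beta}u_\beta$ held fixed. So
$\Pi(F,T_+[f])=\{F,T_+[f]\}_1$, and (\ref{dual}) follows. Finally, $JF$ contains
one derivative of $\xi_F$. Integration by parts with $\nu'=\delta$ brings
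(\ref{main}) to the form (\ref{wnl}). $\Box$

\medskip
In particular, (\ref{main}) gives
\begin{equation}\label{xx}
\{x^a(\sigma),x^b(\sigma')\}_2=-\eta^{\alpha\beta}e^a_\alpha(\sigma)e^b_\beta(\sigma')\nu(\sigma-\sigma').
\end{equation}
This has the vielbein form proposed in \cite{G1}, but the vectors $e_\alpha$
now depend on the velocity and need not span the tangent space.

\medskip\noindent{\bf Proposition 2.}
{\it The conditions (\ref{free}) hold in the following cases.

(a) The background is arbitrary and $\epsilon\la v,v\ra>0$, $\epsilon=\pm1$.
There is one function, $u=\sqrt{\epsilon\la v,v\ra}$.

(b) $TM=V_1\oplus V_2$ is an orthogonal sum of nondegenerate
$\nabla^+$-parallel distributions, and the components of $v$ satisfy
$\epsilon_\alpha\la v_\alpha,v_\alpha\ra>0$, $\epsilon_\alpha=\pm1$. There are two
functions, $u_\alpha=\sqrt{\epsilon_\alpha\la v_\alpha,v_\alpha\ra}$.

(c) There is a $\nabla^+$-parallel null vector $k$, and $\la k,v\ra\ne0$. There
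are two functions, $u_1=\la k,v\ra$ and $u_2=\la v,v\ra/2u_1$.

In particular, every background has a dual PB near every state off the
constraint surface.}

\medskip\noindent{\it Proof.}
In (a), $e=\epsilon v/u$ has constant square $\epsilon$. In (b), the vectors
$e_\alpha=\epsilon_\alpha v_\alpha/u_\alpha$ have constant squares and lie in
orthogonal parallel distributions. In (c), $e_1=k$ is parallel,
$e_2=(v-u_2k)/u_1$ is null, and $\la e_1,e_2\ra=1$. This gives the first two
conditions in each case. There are at most two vectors $e_\alpha$, and
$v=\eta^{\alpha\beta}u_\alpha e_\beta$. This gives the other two. The last
statement is (a) or its mirror image. $\Box$

\medskip\noindent{\bf Remark 1.}
For constant $g$ and $H=0$ one may also take the $D$ components of $v$ as the
$u_\alpha$. Then (\ref{main}) is the constant bracket of \cite{G1}.

\medskip\noindent{\bf Remark 2.}
For periodic fields, take for $\nu$ the odd periodic function with
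$\nu'=\delta-{\rm const}$. The proof of the Jacobi identity and of
compatibility does not depend on the kernel, so both remain exact. Now
$\{,\}_D$ is the Dirac bracket of the nonzero Fourier modes of $u_\alpha$, and
(\ref{dual}) holds modulo the flows of the zero modes $u_\alpha[1]$. Some such
correction is unavoidable even in flat space: a point-like string moves,
although the differential of $h_2[1]$ vanishes on it. Let $P_1,P_2$ be the
operators of the two brackets. Then $\Pi P_1^{-1}$ is the projector onto the
flows of the nonzero modes, so the recursion operator $P_2P_1^{-1}$ has square
$1$. Magri's recursion only exchanges $h_1$ and $h_2$.

\bigskip\noindent{\bf 3. Dual brackets on the constraint surface.}

The bracket of case (a) is singular where $T_+=0$, and so on physical strings.
Those of cases (b) and (c) are not. With one exception, these cases exhaust the
backgrounds that have a regular dual PB.

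\medskip\noindent{\bf Proposition 3.}
{\it A background has a dual PB regular near some state of the constraint
surface if and only if one of the following holds.

(I) One of the connections $\nabla^+$, $\nabla^-$ has a parallel symmetric
2-tensor that is not a multiple of $g$.

(II) $D=3$, the metric is flat, and $H$ is a nonzero constant multiple of the
volume form.

In case (I) the bracket can be taken in the form (\ref{main}) or its mirror
image. It is then compatible with $\{,\}_1$ and regular on an open dense part of
the constraint surface.}

\medskip
We first restate (I) in terms of the holonomy algebras $\hol^\pm$ of
$\nabla^\pm$. The next lemma follows from known results on Lorentzian holonomy
\cite{DO,BI}. We include the short argument for the reducible case.

\medskip\noindent{\bf Lemma 1.}
{\it A subalgebra $\hol\subset so(1,D-1)$ preserves a nondegenerate subspace
other than $0$ and the whole space, or annihilates a nonzero null vector, or
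has the property
\[(*)\qquad\mbox{for every null vector $v$ there is $b\in\hol$ with $bv=v$.}\]
Property $(*)$ holds if and only if every invariant symmetric form is a
multiple of $g$.}

\medskip\noindent{\it Proof.}
Exclude the first two alternatives. An irreducible subalgebra of $so(1,D-1)$ is
the whole algebra \cite{DO}, which has $(*)$. Otherwise there is a degenerate
invariant subspace, and its radical is an invariant null line $\mathbb Rk$.
Some $b_0\in\hol$ has $b_0k=-k$. Being skew, $b_0$ also has a null eigenvector
$l$ with $b_0l=l$.

The stabilizer of $\mathbb Rk$ is $\mathfrak s\oplus\mathfrak n$. Here
$\mathfrak s$ preserves both null lines, and
$\mathfrak n\cong\{k,l\}^\perp$ consists of the null rotations. The
eigenvalues of ${\rm ad}\,b_0$ have real part $0$ on $\mathfrak s$ and $-1$ on
$\mathfrak n$. So $\hol=(\hol\cap\mathfrak s)\oplus(\hol\cap\mathfrak n)$. The
subspace $\mathbb Rk\oplus\mathbb Rl\oplus(\hol\cap\mathfrak n)$ is invariant
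and nondegenerate, which forces $\mathfrak n\subset\hol$. The group
$\exp\mathfrak n$ moves $\mathbb Rl$ to every null line except $\mathbb Rk$.
The conjugates of $b_0$, together with $-b_0$, give $(*)$.

Under $(*)$ an invariant symmetric form $N$ has $N(v,v)=N(bv,v)=0$ on the null
cone, so it is a multiple of $g$. Each of the other two alternatives gives an
invariant form that is not. $\Box$

\medskip\noindent{\it Proof of sufficiency in Proposition 3.}
Suppose that (I) holds for $\nabla^+$. By Lemma 1 we are in case (b) or (c) of
Proposition 2. In (b) one summand, say $V_2$, is spacelike, and a null $v$ is
admissible when $v_2\ne0$. In (c) a null $v$ is admissible when it is not
proportional to $k$. These conditions are open and dense on the null cone.
(For $D=2$, case (c) implies case (b).)

In case (II) use flat coordinates and put
\begin{equation}\label{exc}
\{F,G\}_2=\int\big(-\la a_F,\nu*a_G\ra+\la\xi_F,\xi_G'\ra+H(p,\xi_F,\xi_G)\big)d\sigma .
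\end{equation}
The product $H(X,Y)$ is the Lie bracket of $sl(2,\mathbb R)$. So (\ref{exc}) is
the direct sum of a constant PB for $x$ and an affine current algebra for $p$,
and it satisfies the Jacobi identity. For $G=T_\pm[f]$ we have
$\xi=\frac12fv_\pm$ and $a=\mp\xi'$. The flows of $(x,p)$ under (\ref{can}) and
(\ref{exc}) are, respectively,
\[\big(\xi,\ \pm\xi'+\tfrac12fH(x',p)\big),\qquad
\big(\pm\xi,\ \xi'\pm\tfrac12fH(x',p)\big).\]
This proves (\ref{dual}). $\Box$

\medskip
For the converse we shrink ${\cal O}$ to a product neighbourhood of a state in
which $v_+$ and $v_-$ are null and nonzero. Put
$v_\pm^{(j)}=(\nabla^\pm_\pm)^{j-1}v_\pm$. By (\ref{eom}), $v_\pm^{(j)}$ equals
$(\pm2\nabla_\sigma)^{j-1}v_\pm$ up to lower terms. Hence $x$ and the
$v^{(j)}_\pm$ are independent coordinates on the jets of solutions, and
${\cal A}$ consists of the polynomials in $v_\pm^{(j)}$, $j\ge2$. Let $R^\pm$
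be the curvature of $\nabla^\pm$. From
\[\nabla^+_-v_+^{(j+1)}=\nabla^+_+\nabla^+_-v_+^{(j)}+R^+(v_-,v_+)v_+^{(j)}\]
and (\ref{eom}) we see by induction that
\begin{equation}\label{tri}
\nabla^+_-v_+^{(j)}\ \mbox{ depends only on $x$, $v_-$ and the $v_+^{(i)}$ with $i<j$.}
\end{equation}

Call a tensor $N$ with coefficients in ${\cal A}$ {\it chiral} if
$\nabla^+_-N=0$. A chiral tensor does not depend on the $v_-^{(j)}$, since the
highest of them would produce an uncancelled $v_-^{(j+1)}$. If $v_+^{(m)}$ is
the highest variable in $N$, then $\partial N/\partial v_+^{(m)}$ is again
chiral, by (\ref{tri}). We say that $N$ has weight $d$ if
$\sum_jj\,v_+^{(j)}\cdot\partial N/\partial v_+^{(j)}=dN$.

\medskip\noindent{\bf Lemma 2.}
{\it Let $\hol^+$ have the property $(*)$. Let $N$ be a chiral endomorphism of
negative weight with $Nv_+=N^Tv_+=0$. Then $N=0$.}

\medskip\noindent{\it Proof.}
Suppose $N\ne0$. If its highest variable is $v_+^{(m)}$ with $m\ge2$,
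differentiate in this variable as many times as its degree. Repeat with the
next highest variable, and so on. We reach a nonzero chiral tensor that depends
only on $x$ and $v=v_+$ and has $r\ge0$ additional indices. Each derivative has
lowered the weight by at least 2.

By analyticity we may divide this tensor by a power of $\la v,v\ra$ so that
the quotient $\widetilde N$ is analytic and is nonzero at some null $v\ne0$.
The tensor $\widetilde N$ is chiral, its weight satisfies $d<-2r$, and it lies
in $v^\perp\otimes v^\perp\otimes TM^{\otimes r}$.

Since $v_-$ ranges over an open set, $\widetilde N$ is annihilated by all
$\nabla^+$-horizontal derivatives, and so by their iterated commutators. For an
analytic connection these commutators give the whole holonomy algebra at each
point \cite[Ch.~II, \S10]{KN}. Thus $b\cdot\widetilde N$ equals the derivative
of $\widetilde N$ along $bv$, for every $b\in\hol^+$. Choosing $b$ with $bv=v$
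gives $b\cdot\widetilde N=d\widetilde N$.

Now $b$ acts as $1$ on $\mathbb Rv$, as a skew operator on the Euclidean space
$v^\perp/\mathbb Rv$, and as $-1$ on $TM/v^\perp$. Its eigenvalues on
$v^\perp\otimes v^\perp\otimes TM^{\otimes r}$ therefore have real part at least
$-r$. This contradicts $d<-2r$. $\Box$

\medskip
We also need the linearization of (\ref{eom}). Its two equivalent forms are
\begin{equation}\label{jac}
\nabla^+_-\nabla^-_+\phi+R^+(\phi,v_-)v_+=0,\qquad
\nabla^-_+\nabla^+_-\phi+R^-(\phi,v_+)v_-=0 .
\end{equation}
We call its solutions Jacobi fields and identify a tangent vector to the phase
space with the Cauchy data of a Jacobi field. The variation of $T_+$ along
$\phi$ is $\frac12\la v_+,\nabla^-_+\phi\ra$. By (\ref{can}) and (\ref{grad}),
the vector field $Y_f^\pm=\{\cdot,T_\pm[f]\}_1$ corresponds to
$\phi=\frac12f(\sigma\pm\tau)v_\pm$. It reparametrizes $\sigma\pm\tau$.

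\medskip\noindent{\it Proof of necessity in Proposition 3.}
Assume that (I) fails, so that both $\hol^+$ and $\hol^-$ have the property
$(*)$. Let (\ref{wnl}) be a dual PB. We shall derive (II). We use repeatedly
that finite jets of the fields at different points can be varied independently
in open sets, and that the $S_\alpha$, being analytic, remain linearly
independent on any open set of jets.

\medskip{\it Step 1. The bracket and the $S_\alpha$ are invariant under
reparametrizations.}
Outside the support of $f$ the vector field $\{\cdot,T_\pm[f]\}_2$ vanishes by
(\ref{dual}). By (\ref{wnl}) it equals, up to a factor $\pm\frac12$, the sum
$\eta^{\alpha\beta}S_\alpha\cdot S_\beta(T_\pm[f])$. Hence
\begin{equation}\label{ST}
S_\alpha T_\pm=0 .
\end{equation}
The Jacobi identity for $F$, $G$, $T_\pm[f]$ says that $Y^\pm_f$ preserves
$\{,\}_2$. If the support of $F$ lies to the left of that of $G$, then
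\begin{equation}\label{sep}
\{F,G\}_2=\tfrac12\eta^{\alpha\beta}(S_\alpha F)(S_\beta G).
\end{equation}
Take the support of $G$ also to the right of that of $f$. The invariance of
(\ref{sep}) then gives $[Y_f^\pm,S_\alpha]=0$. We may take $f=1$ on any compact
set, and $T_++T_-=h_1$. So the time evolution also preserves $\{,\}_2$ and
commutes with the $S_\alpha$.

\medskip{\it Step 2. The $S_\alpha$ are Killing vectors.}
Let $e$ be the $x$-component of one of the $S_\alpha$. By Step 1, $e$ is a
Jacobi field on every solution, and $S_\alpha$ is its Cauchy data. Suppose that
$e$ depends on the $v_+^{(j)}$. Let $m\ge1$ be the highest order, and put
$N=\partial e/\partial v_+^{(m)}$. By (\ref{tri}) and its mirror image, the
coefficient of $v_+^{(m+1)}$ in the first equation (\ref{jac}) is
$\nabla^+_-N$. So $N$ is chiral. The coefficient of $v_+^{(m+1)}$ in
(\ref{ST}) gives $N^Tv_+=0$.

The relation $[Y^+_f,S_\alpha]=0$ means that $e$ is a world-sheet scalar under
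reparametrizations of $\sigma+\tau$. At a zero of $f$, therefore, $e$ does not
vary. If $f$ is linear near this zero, the $v_+^{(j)}$ are rescaled with
weights $j$. So $e$ has weight $0$, and $N$ has weight $-m$. If $f$ has a zero
of order $m$, the only argument of $e$ that varies is $v_+^{(m)}$, and it varies
by a multiple of $v_+$. So $Nv_+=0$. Lemma 2 gives $N=0$, a contradiction.

The mirror argument removes the dependence on the $v_-^{(j)}$. Thus
$e_\alpha=e_\alpha(x)$. By (\ref{ST}), $\la v,\nabla_ve_\alpha\ra=0$, so
$e_\alpha$ is a Killing vector. It is a symmetry of (\ref{eom}), so it preserves
$H$ as well.

\medskip{\it Step 3. The $e_\alpha$ span the tangent space.}
By (\ref{can}), $P_1$ has a local inverse. The operator $P_2P_1^{-1}$ commutes
with the time evolution and with reparametrizations. It therefore maps a Jacobi
field $\phi$ with compactly supported Cauchy data to a Jacobi field $\psi$.
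Put
\[\phi^{(1)}_\pm=\nabla^\mp_\pm\phi,\qquad
\phi_\pm^{(j+1)}=\nabla^\pm_\pm\phi_\pm^{(j)}.\]
These vectors and $\phi$ take arbitrary values at a point. As in (\ref{tri}),
equation (\ref{jac}) shows that $\nabla^\pm_\mp\phi_\pm^{(j)}$ is a linear
combination of $\phi$ and the $\phi_\pm^{(i)}$ with $i<j$. From (\ref{can}) and
(\ref{wnl}),
\begin{equation}\label{psi}
\psi=\sum_{j\ge1}\big(A_j^+\phi_+^{(j)}+A_j^-\phi_-^{(j)}\big)+A\phi+\eta^{\alpha\beta}e_\alpha w_\beta ,
\end{equation}
where the sum is finite, the coefficients lie in ${\cal A}$, and
\[w_\beta=\nu*\big(\la e_\beta,\nabla_\tau\phi\ra-\la\nabla_\tau e_\beta,\phi\ra-H(x',\phi,e_\beta)\big).\]
The expression in parentheses is the conserved symplectic density of the two
Jacobi fields $e_\beta$ and $\phi$. Its conservation law gives
\begin{equation}\label{w}
\partial_\pm w_\beta=\pm\big(\la e_\beta,\phi_\pm^{(1)}\ra-\la\nabla^\mp_\pm e_\beta,\phi\ra\big).
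\end{equation}
In particular, $w_\beta$ is a scalar under reparametrizations. Since $\psi$ is
a scalar too, $A_j^+$ has weight $-j$.

For $\phi=f(\sigma\pm\tau)v_\pm$, equations (\ref{eom}) and (\ref{w}) give
$\phi_\mp^{(j)}=0$ and $w_\beta=\pm f\la e_\beta,v_\pm\ra$. The duality
condition (\ref{dual}) and its transpose read
\begin{equation}\label{mir}
\psi=\pm\phi\ \ \mbox{for }\phi=fv_\pm,\qquad
\la v_\pm,\nabla^\mp_\pm\psi\ra=\pm\la v_\pm,\nabla^\mp_\pm\phi\ra\ \ \mbox{for all }\phi .
\end{equation}

Suppose that $A^+_m\ne0$, with $m\ge1$ maximal. Substitute $\psi$ in the first
equation (\ref{jac}). The terms with undifferentiated $w_\beta$ cancel, because
the $e_\alpha$ are Jacobi fields. The coefficient of $\phi_+^{(m+1)}$ is
$\nabla^+_-A_m^+$, so $A_m^+$ is chiral. The coefficient of the $m$-th
derivative of $f$ in the first relation (\ref{mir}) gives $A_m^+v_+=0$. The
coefficient of $\phi_+^{(m+1)}$ in the second gives $(A_m^+)^Tv_+=0$. This
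contradicts Lemma 2. Hence all $A_j^+$ vanish, and likewise all $A_j^-$.

Put $E=\eta^{\alpha\beta}e_\alpha\la e_\beta,\cdot\ra$, which depends only on
$x$. Now
\[\nabla^\mp_\pm\psi=(A\pm E)\phi_\pm^{(1)}+\mbox{terms in $\phi$ and $w_\beta$},\]
and the coefficients of $\phi_\pm^{(1)}$ in (\ref{jac}) give
\[\nabla^+_-(A+E)=0,\qquad\nabla^-_+(A-E)=0 .\]
The first equation shows that $A$ does not depend on the $v_-^{(j)}$. The second
shows that it does not depend on the $v_+^{(j)}$. So $A=A(x)$. By (\ref{mir}),
$(A\pm E)v_\pm=\pm v_\pm$ for $v_\pm$ in open sets. Therefore
\begin{equation}\label{E}
A=0,\qquad E=1 .
\end{equation}

\medskip{\it Step 4. The background is (II).}
The vector fields $S_\alpha$ of a weakly nonlocal PB commute \cite{MN}. To recall
why, put
\[Z(F,G,K)=\eta^{\alpha\beta}\eta^{\gamma\delta}([S_\gamma,S_\alpha]F)(S_\beta G)(S_\delta K).\]
For three functionals with disjoint supports, in this order, (\ref{sep}) turns
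the Jacobi identity into $Z(F,G,K)-Z(G,K,F)+Z(K,F,G)=0$. By independence of the
jets this is an identity for $Z$ as a tensor over the space of vector fields.
Adding its cyclic shift gives $2Z=0$.

Thus the $e_\alpha$ commute, preserve $g$ and $H$, and span the tangent space by
(\ref{E}). Take $D$ of them as coordinate vectors. In these coordinates $g$, $H$
and all the $e_\alpha$ are constant. By analyticity $M$ is flat and $\nabla H=0$
everywhere. Equations (\ref{psi}) and (\ref{w}) become
\[\partial_\pm\psi=\pm\partial_\pm\phi-H(v_\pm,\phi).\]
The equation of motion is $\partial_-v_+=\frac12H(v_+,v_-)$, and (\ref{jac}) is
\[\partial_+\partial_-\phi=\tfrac12H(\partial_+\phi,v_-)+\tfrac12H(v_+,\partial_-\phi).\]
When $\psi$ is substituted here, the derivatives of $\phi$ cancel and leave
\[H(H(v_+,v_-),\phi)=H(H(v_+,\phi),v_-)+H(v_+,H(v_-,\phi)).\]
So $H$ makes the tangent space a Lie algebra $\mathfrak g$ with invariant metric
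$g$.

The Killing form of $\mathfrak g$ is $\nabla^+$-parallel. Since (I) fails, it
equals $cg$. If $c=0$, then $\mathfrak g$ is solvable, and its centre
$[\mathfrak g,\mathfrak g]^\perp$ is nonzero. A central vector is
$\nabla^+$-parallel, and its tensor square gives (I). So $c\ne0$ and
$\mathfrak g$ is semisimple. It is simple, because the projector onto a proper
ideal would give (I).

The Killing form has Lorentzian signature up to sign, so one summand of the
Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is
one-dimensional. It is not $\mathfrak p$, since
$\mathfrak k=[\mathfrak p,\mathfrak p]\ne0$. Hence $\dim\mathfrak k=1$. As
$\mathfrak k$ acts irreducibly on $\mathfrak p$, we get $\dim\mathfrak p=2$.
Thus $D=3$, and (II) holds. $\Box$

\medskip\noindent{\bf Remark 3.}
Steps 1--3 use the Jacobi identity only through the invariance of the bracket
under the flows of the constraints. They already prove local homogeneity. So
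for a background with no locally homogeneous open subset, (I) remains necessary
when the Jacobi identity is weakened to this invariance. The proof does use
(\ref{dual}) for arbitrary $f$, and polynomial dependence on the higher
derivatives. We make no non-existence claim for brackets without these two
properties.

\bigskip\noindent{\bf 4. Particular background fields.}

Let $H=0$. A parallel nondegenerate distribution splits the metric locally into
a product \cite{Wu}. Lemma 1 and Proposition 3 then give the following
statement.

\medskip\noindent{\bf Proposition 4.}
{\it A purely gravitational background has a dual PB regular near some state of
the constraint surface if and only if it is locally a product or has a parallel
null vector.}

\medskip
A Ricci-flat product of dimension four is flat. Among four-dimensional vacuum
solutions, therefore, exactly the pp-waves, including flat space, have such a
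bracket. The Schwarzschild and Kerr metrics do not.

\medskip\noindent{\bf Example 1.}
A space of nonzero constant curvature has holonomy algebra $so(1,D-1)$. Off the
constraint surface it has the dual PB of case (a), with
\[\{x^a(\sigma),x^b(\sigma')\}_2=-\epsilon\,
\frac{v_+^a(\sigma)\,v_+^b(\sigma')}{u(\sigma)\,u(\sigma')}\,\nu(\sigma-\sigma'),
\qquad u=\sqrt{\epsilon\la v_+,v_+\ra}.\]
By Proposition 3 it has no dual PB regular on the constraint surface, although
the model has a Lax pair \cite{Pohl}.

\medskip\noindent{\bf Example 2.}
Consider the time-dependent metrics
\[ds^2=2dx^+dx^-+g_{++}(dx^+)^2+2g_{+i}\,dx^+dx^i+g_{ij}\,dx^idx^j,\]
where the coefficients are arbitrary functions of $x^+$ and $x^i$. They include
the family considered in \cite{G1}. The vector $k=\partial/\partial x^-$ is null
and parallel. So every such metric has the dual PB of case (c), with
\[\{x^a(\sigma),x^b(\sigma')\}_2=-\big(k^ae^b(\sigma')+e^a(\sigma)k^b\big)\nu(\sigma-\sigma'),
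\qquad e=\frac{v_+}{\la k,v_+\ra}-\frac{\la v_+,v_+\ra}{2\la k,v_+\ra^2}\,k .\]
It is regular wherever $\partial_+x^+\ne0$, in particular in the light-cone
gauge. The restriction to constant metrics found in \cite{G1} is thus a feature
of the ansatz used there, in which this bracket has coefficients depending on
$x$ alone.

\medskip\noindent{\bf Example 3.}
Burns and Gerber \cite{BG} constructed real analytic metrics $g_0$ on $S^2$ with
ergodic, indeed Bernoulli, geodesic flow. Take $M=\mathbb R\times S^2$ with
$g=-dt^2+g_0$ and $H=0$. Case (b) gives a dual PB, compatible with $\{,\}_1$ and
regular at all physical states with $v_+\ne0$.

These states include the point-like strings, $x'=0$, of nonzero energy. They
form an invariant subsystem whose motion on $S^2$ is the geodesic flow of $g_0$.
By ergodicity, every continuous integral of motion that is invariant under
translations of $t$ is constant on the point-like strings of a given energy.
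The model therefore contains a chaotic subsystem with no integral independent
of the energy. The bi-Hamiltonity condition and the Jacobi identity, even
together with compatibility and regularity on physical states, do not imply
integrability.

\end{document}
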